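\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\epsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}
\title[1st eigenvalue pinching via distance functions]{1st eigenvalue pinching via distance functions: a short proof of the Hu--Xu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hu and Xu says that a closed hypersurface which almost attains equality in the Heintze--Reilly inequality is Hausdorff close to a geodesic sphere, and that the ball bounded by this sphere is $C^{1,\alpha}$-close to a ball of constant curvature. We give a short proof by comparison of distance functions. It needs neither a Sobolev inequality nor Moser iteration, and its estimates are the same for every sign of the curvature bound. It also improves the exponent in the Hausdorff estimate from $\frac1{2(2n+1)}$ to $\frac1{n+2}$, removes one volume hypothesis, and covers curves.
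\end{abstract}
\maketitle

\section{Introduction}

Reilly \cite{Reilly} bounded the first nonzero eigenvalue $\lambda_1(M)$ of a closed hypersurface $M^n\subset\R^{n+1}$ by its mean curvature $H$ (the average of the principal curvatures), with equality only for round spheres. Heintze \cite{Heintze} extended the bound to ambient manifolds $N$ of sectional curvature $K_N\le\delta$. If $M$ lies in a convex ball, of radius at most $\frac{\pi}{4\sqrt\delta}$ when $\delta>0$, then
\begin{equation}\label{HR}
\lambda_1(M)\le n(\delta+\|H\|_\infty^2).
\end{equation}

Almost equality in \eqref{HR} was studied in Euclidean space in \cite{CG,AG}, in the sphere in \cite{HuXuSphere}, and in small balls of a Riemannian manifold in \cite{GR}. Y.~Hu and S.~Xu \cite{HX} treated balls of definite size, and discovered that almost equality also controls the ambient metric inside $M$; see \cite{HXconvex} for an application to convex hypersurfaces. This paper gives a simpler proof of their Main Theorem, in the stronger form below.

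A ball $B(p,R)$ is \emph{geodesically contractible} if $R\le\inj(p)$. We write $|M|$ for the volume of $M$, and $s_\delta$ for the solution of $s''+\delta s=0$ with $s(0)=0$, $s'(0)=1$. The symbol $\varkappa(\e\,|\cdots)$ stands for a positive function that tends to $0$ with $\e$ when the other arguments are fixed.

\begin{mainthm}
Let $n\ge1$, and let $N^{n+1}$ be complete with $\mu\le K_N\le\delta$. Let $M^n$ be a closed connected hypersurface immersed in a geodesically contractible ball $B(p,R)$, where $R<\infty$, and $R\le\frac{\pi}{8\sqrt\delta}$ if $\delta>0$. Suppose that $|M|^{1/n}\|H\|_\infty\le A$ and
\begin{equation}\label{pinch}
n(\delta+\|H\|_\infty^2)\le(1+\e)\lambda_1(M),\qquad 0\le\e<\e_0(A,R,\delta,\mu,n).
\end{equation}
Put $R_0=s_\delta^{-1}\big(1/\sqrt{\delta+\|H\|_\infty^2}\big)$, and let $p_0$ be the center of mass of $M$. Then
\begin{enumerate}
\item[(M1)] the Hausdorff distance from $M$ to the geodesic sphere $S(p_0,R_0)$ is at most $C(A,R,\delta,\mu,n)\,\e^{\frac1{n+2}}s_\delta(R_0)$;
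\item[(M2)] for each $0\le\alpha<1$, the ball $B(p_0,R_0)$ is $\varkappa(\e\,|\,A,R,\delta,\mu,n,\alpha)$-close in $C^{1,\alpha}$ to a ball of constant curvature $\delta$.
\end{enumerate}
\end{mainthm}

In \cite{HX} the exponent in (M1) is $\frac1{2(2n+1)}$. It is also assumed there that $n\ge2$, that $M$ is oriented, and that $|M|$ satisfies a further bound when $\delta>0$.

\begin{rem}\label{rem-meaning}
As in \cite{HX}, we work in $T_pN$ with the metric pulled back by $\exp_p$. The Appendix carries the conclusions back to $N$. Closeness in (M2) is in the sense of Cheeger and Gromov, after rescaling to $R_0=1$. To be precise, let $\B_t\subset T_{p_0}N$ be the ball of radius $t$, and let $g_\delta=dt^2+s_\delta(t)^2d\theta^2$. We call $B(p_0,1)$ \emph{$\sigma$-close in $C^{1,\alpha}$} to the model ball if, for some $0<a\le\sigma$, there is an embedding $f$ of $\B_{1+a}$ with
\[
f(\B_{1+a})\supset\bar B(p_0,1),\qquad \sup d(f,\exp_{p_0})\le\sigma,\qquad \|f^*g-g_\delta\|_{C^{1,\alpha}(\B_{1+a})}\le\sigma .
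\]
\end{rem}

The proof has three steps. We compare each with \cite{HX}, which contains the only earlier proof we know in this generality. Normalize $R_0=1$ and put $r=d(p_0,\cdot)$.

\emph{$M$ is near the sphere.} One computation with Heintze's test functions gives $\int_M(r-1)^2\le C\e$, and the monotonicity formula makes this pointwise. These two facts replace the Hoffman--Spruck inequality, the two Moser iterations and the estimates on auxiliary vector fields in \cite{HX}. Starting from an $L^2$ estimate goes back to \cite{CG,GR}. In $\R^{n+1}$, Aubry and Grosjean \cite{AG} already used lower volume bounds, due to Topping, in place of iteration. The monotonicity formula also occurs in \cite{HX}, in the proof of (M2).

\emph{The sphere is near $M$.} For $y$ on the sphere, we minimize $d(y,\cdot)^2-L(r-1)^2$ over $M$. This is a version of the touching argument of Colbois and Grosjean \cite{CG}. It replaces the sliding tori of \cite{HX} and the blow-up argument that controls their mean curvature.

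\emph{The ball is almost a model ball.} The main new point is that (M2) follows from (M1) and the bound on $H$, with no further use of $\lambda_1$. The function $\rho=d(M,\cdot)$ satisfies $\Delta\rho\le n\|H\|_\infty+C\rho$, and outside the sphere it is uniformly close to $r-1$. An integration by parts transfers the bound from $\Delta\rho$ to an average of $\Delta r$. The Riccati equation carries this information inwards, as in \cite[Lemma 3.4]{HX}, and Cheeger--Gromov compactness finishes the proof, as it does there. The averaging is necessary: the pointwise estimate of $\Delta r$ used in \cite{HX} can fail.

Standard facts are collected in \S\ref{sec:2}. In \S\ref{sec:3} we derive the Main Theorem from the first step, which is proved in \S\ref{sec:4}. An example with no pointwise estimate of $\Delta r$ is given in \S\ref{sec:5}. No result of \cite{HX} is used.

\section{Preliminaries}\label{sec:2}

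Put $c_\delta=s_\delta'$, $\ct_\delta=c_\delta/s_\delta$ and $\Phi(t)=\int_0^ts_\delta$, so that $c_\delta^2+\delta s_\delta^2=1$ and $c_\delta=1-\delta\Phi$. Write $\Lambda=\|H\|_\infty$ and $d_q=d(q,\cdot)$. The operators $\nabla,\Hess,\Delta$ are those of $N$, and $\nabla^M,\Delta_M$ are those of $M$. Every smooth function $f$ on $N$ satisfies
\begin{equation}\label{trace}
|\Delta_Mf-\tr_{TM}\Hess f|\le n\Lambda|\nabla f|\quad\text{on }M.
\end{equation}

\subsection{Injectivity radius and comparison}
Replace $N$ by the ball of radius $\pi/\sqrt\delta$ in $T_pN$ (all of $T_pN$ if $\delta\le0$), with the pulled-back metric. Since $R\le\inj(p)$, the immersion of $M$ lifts to the new ball $B(p,R)$. We now have
\begin{equation}\label{inj}
\inj(q)\ge4R-d(p,q).
\end{equation}
This is a known type of estimate (cf.\ \cite{Xu}), and a proof is in the Appendix. For $0<d_q<4R-d(p,q)$, Hessian comparison gives
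\begin{equation}\label{hess}
\ct_\delta(d_q)\,(g-dd_q\otimes dd_q)\le\Hess d_q\le\ct_\mu(d_q)\,(g-dd_q\otimes dd_q).
\end{equation}
Hence $\Hess\Phi(d_q)\ge c_\delta(d_q)g$, and \eqref{trace} yields
\begin{equation}\label{mink}
\Delta_M\Phi(d_q)\ge n\big(c_\delta(d_q)-\Lambda s_\delta(d_q)\big)\qquad\text{for }q\in B(p,R).
\end{equation}

\subsection{Normalization}
At a point of $M$ farthest from $p$, \eqref{mink} gives $\Lambda>\ct_\delta(R)$. So $\Lambda=\ct_\delta(R_0)$ for a unique $R_0\in(0,R)$. This is the radius in the Main Theorem, because $\delta+\ct_\delta^2=s_\delta^{-2}$.

Rescale so that $R_0=1$. The numbers $\e$, $A$, $\delta R^2$ and $\mu R^2$ do not change. From now on $C$ denotes constants $\ge1$ that depend only on $n,A,\delta R^2,\mu R^2$, and ``small'' refers to the same data. Since $R>1$,
\begin{equation}\label{bounds}
|\delta|,|\mu|\le C,\qquad C^{-1}\le c_\delta\le C\ \text{ on }[-2R,2R],\qquad C^{-1}\le\Lambda\le C,\qquad |M|\le C.
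\end{equation}
For $q\in B(p,2R)$, \eqref{hess} and \eqref{trace} then give
\begin{equation}\label{local}
\big|\Hess\tfrac12d_q^2-g\big|\le Cd_q^2,\qquad \big|\Delta_M\tfrac12d_q^2-n\big|\le Cd_q\qquad\text{where }d_q\le2 .
\end{equation}

\subsection{Center of mass}
Following \cite{Heintze}, let $p_0$ minimize $q\mapsto\int_M\Phi(d_q)$ on $\bar B(p,R)$. The negative gradient of this function is
\[
\int_M\frac{s_\delta(d_q(x))}{d_q(x)}\exp_q^{-1}(x)\,dx .
\]
At a boundary point $q$, each $\exp_q^{-1}(x)$ points strictly inwards, since $d_p^2$ is convex on $B(p,4R)$. So $p_0$ is an interior critical point. In polar coordinates $(r,\theta)$ about $p_0$, with $\theta\in S^n\subset T_{p_0}N$, this says
\begin{equation}\label{center}
\int_Ms_\delta(r)\,\theta=0 .
\end{equation}
We identify $B(p_0,3R)$ with $\B_{3R}$ by $\exp_{p_0}$. Note that $r<2R$ on $M$. By Rauch's theorem,
\begin{equation}\label{rauch}
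g_\delta\le g\le Cg_\delta\quad\text{on }\B_{2R}.
\end{equation}

\subsection{Convergence theorems}
Two classical results are needed, and only in Lemma \ref{lem-compact}. The first is the local form of Cheeger--Gromov compactness.

\begin{theo}[\cite{GW,Anderson}; see {\cite[Chapter 11]{Petersen}}]\label{thm-CG}
Let $(N_i,g_i,p_i)$ be pointed Riemannian $(n+1)$-manifolds. Suppose that $\bar B(p_i,2)$ is compact, and that $|K|\le C$ and $\inj\ge1$ on it. Let $0<\beta<1$. Along a subsequence, there are a connected $(n+1)$-manifold $W$ with a $C^{1,\beta}$ metric $g_\infty$, a compact set $W_0\subset W$, and embeddings $\Psi_i:W\to N_i$, such that $\Psi_i(W_0)\supset B(p_i,\frac32)$ and $\Psi_i^*g_i\to g_\infty$ in $C^{1,\beta}(W)$.
\end{theo}

\begin{theo}[\cite{CH,Taylor}]\label{thm-CH}
A distance-preserving homeomorphism between manifolds with $C^{1,\beta}$ Riemannian metrics, $0<\beta<1$, is a Riemannian isometry of class $C^2$.
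\end{theo}

\section{Proof of Main Theorem}\label{sec:3}

The eigenvalue enters only through the next statement, which is proved in \S\ref{sec:4}.

\begin{theo}\label{thm-shell}
If \eqref{pinch} holds with $\e$ small, then $|r-1|\le C\e^{\frac1{n+2}}$ on $M$.
\end{theo}

Write $S=S(p_0,1)$ and $\rho=d(M,\cdot)$.

\begin{lem}\label{lem-holes}
If $|r-1|\le\eta$ on $M$, with $\eta>0$ small, then $\rho\le C\eta$ on $S$.
\end{lem}

\begin{proof}
Let $y\in S$ satisfy $\rho(y)\le\frac14$. By \eqref{local} there is a constant $C_0$ with $|\Delta_Mr|\le C_0$ on $M$, and $\Delta_M\frac12d_y^2\le C_0$ where $d_y\le1$. Put $L=4C_0$, and let $x$ be a minimum point on $M$ of
\[
\psi=\tfrac12d_y^2-\tfrac L2(r-1)^2 .
\]
Since $\psi(x)\le\frac12\rho(y)^2$, the vector $Z=\exp_x^{-1}(y)=-\nabla\frac12d_y^2(x)$ satisfies
\begin{equation}\label{Z}
\rho(y)^2\le|Z|^2\le\rho(y)^2+L\eta^2\le\tfrac14 .
\end{equation}
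From $\nabla^M\psi(x)=0$, the tangential part of $Z$ has length $|Z^\top|\le L\eta$. From
\[
0\le\Delta_M\psi(x)\le C_0-L|\nabla^Mr|^2+LC_0\eta
\]
and $L\eta\le1$ we get $|\nabla^Mr|^2\le\frac12$ at $x$. So a unit normal $\nu$ at $x$ has $|\langle\nabla r,\nu\rangle|\ge\frac12$.

The segment from $x$ to $y$ lies in $\{\frac12\le r\le\frac32\}$, where $|\Hess r|\le C$. Taylor's formula along it gives $|\langle\nabla r,Z\rangle|\le\eta+C|Z|^2$. Therefore
\[
\tfrac12|\langle Z,\nu\rangle|\le|\langle\nabla r,Z\rangle|+|Z^\top|\le C(\eta+|Z|^2).
\]
Both components of $Z$ are now bounded, and \eqref{Z} gives a constant $C_1\ge1$ such that
\[
\rho(y)\le C_1\big(\eta+\rho(y)^2\big)\qquad\text{whenever }y\in S\text{ and }\rho(y)\le\tfrac14 .
\]
For small $\eta$, this shows that $\rho$ omits the value $2C_1\eta$ on $S$. But $S$ is connected, and $\rho\le\eta$ at the radial projection of any point of $M$. Hence $\rho<2C_1\eta$ on $S$.
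\end{proof}

\begin{proof}[Proof of (M1)]
By Theorem \ref{thm-shell} and Lemma \ref{lem-holes}, the Hausdorff distance satisfies $d_H(M,S)\le C\e^{1/(n+2)}$. Scale back, and note that $R_0\le Cs_\delta(R_0)$.
\end{proof}

For (M2) we study the excess of $\Delta r$ over its model value. Put
\[
u=\Delta r-n\ct_\delta(r),\qquad m(\theta)=\min_{1\le t\le2}u(t\theta).
\]
By \eqref{hess}, $u$ is the trace of the nonnegative form $P=\Hess r-\ct_\delta(r)(g-dr^2)$, and $0\le u\le Cr$ for $r\le2$. The next lemma is a form of \cite[Lemma 3.4]{HX} along a single ray.

\begin{lem}\label{lem-ray}
For $0<t\le1$ and $\theta\in S^n$, we have $|g-g_\delta|^3(t\theta)\le Cm(\theta)$.
\end{lem}

\begin{proof}
Along the ray, $(\Delta r)'=-|\Hess r|^2-\Ric(\nabla r,\nabla r)$ and $\ct_\delta'=-\ct_\delta^2-\delta$. Since $\Ric\le n\delta$ and $|P|\le u$,
\[
u'\ge-2\ct_\delta(t)\,u-u^2\ge-\Big(\frac2t+C\Big)u\qquad(0<t\le2).
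\]
So $e^{Ct}t^2u$ is nondecreasing. Together with $u\le Ct$, this gives $u^3\le Ct^2u\le Cm(\theta)$ for $t\le1$.

Write $g=dt^2+g_t$. Then $\partial_t(s_\delta^{-2}g_t)=2s_\delta^{-2}P\le2u\,s_\delta^{-2}g_t$, and $s_\delta^{-2}g_t\to d\theta^2$ as $t\to0$. Thus $g_\delta\le g\le\exp(Cm^{1/3})g_\delta$ for $t\le1$. As $m\le C$, the lemma follows.
\end{proof}

\begin{lem}[Integral rigidity]\label{lem-integral}
If $d_H(M,S)\le\eta$, with $\eta>0$ small, then
\[
\int_{\B_1}|g-g_\delta|^3\le C\eta^{1/3}.
\]
\end{lem}

\begin{proof}
Put $\tau=\eta^{1/3}$ and $\Omega=\{1+\tau<r<1+2\tau\}$. On $\Omega$ the distance to $S$ is $r-1$, so
\begin{equation}\label{close}
|\rho-(r-1)|\le\eta=\tau^3,\qquad 0<\rho\le3\tau .
\end{equation}
Laplacian comparison for the distance to a hypersurface (cf.\ \cite{HK}) gives, in the sense of distributions on $\Omega$,
\begin{equation}\label{lap}
\Delta\rho\le n\Lambda-n\mu\rho\le n\ct_\delta(r)+C\tau .
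\end{equation}
The second inequality holds because $\Lambda=\ct_\delta(1)$. We recall why the first holds for any immersed $M$. Locally in $\Omega$, $\rho$ is a minimum of functions $d_x$, $x\in M$, with uniformly bounded Hessians. So it is semiconcave. Hence it is twice differentiable almost everywhere, and the singular part of $\Delta\rho$ is nonpositive. At a point of twice differentiability, take a shortest geodesic $\gamma$ from $M$. The function $\rho$ is linear along $\gamma$. The second variation formula, summed over $n$ orthonormal parallel fields normal to $\gamma$, gives $\Delta\rho\le n\Lambda-\int_\gamma\Ric(\gamma',\gamma')$, as required.

Fix a nonzero smooth function $\chi_0\ge0$ with compact support in $(1,2)$, and let $\chi=\chi_0\big(\frac{r-1}\tau\big)$. Then $|\Delta\chi|\le C\tau^{-2}$, and $\Omega$ has volume at most $C\tau$. By \eqref{close} and \eqref{lap},
\[
\int_\Omega\chi\,\Delta r=\int_\Omega(r-1)\Delta\chi\le\int_\Omega\rho\,\Delta\chi+C\tau^2\le\int_\Omega\chi\,n\ct_\delta(r)+C\tau^2 .
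\]
That is, $\int_\Omega\chi u\le C\tau^2$. On the other hand, $\int_\Omega\chi u\ge C^{-1}\tau\int_{S^n}m$ by \eqref{rauch}. So $\int_{S^n}m\le C\tau$, and Lemma \ref{lem-ray} completes the proof.
\end{proof}

It remains to improve the norm. This is a routine compactness argument, in which $M$ plays no role. We give the details in order to reach the boundary of the ball.

\begin{lem}\label{lem-compact}
Let $\sigma>0$ and $0\le\alpha<1$. If $\int_{\B_1}|g-g_\delta|^3$ is small enough, in terms of $\sigma$, $\alpha$ and the data, then $B(p_0,1)$ is $\sigma$-close in $C^{1,\alpha}$ to the model ball.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(N_i,g_i,p_i)$, centered at $p_i$, whose integrals tend to $0$. We may assume that their rescaled upper curvature bounds $\delta_i$ converge. Let $\bar g=\lim g_{\delta_i}$, and fix $\beta\in(\alpha,1)$. Theorem \ref{thm-CG} applies by \eqref{inj} and \eqref{bounds}. The maps $E_i=\Psi_i^{-1}\circ\exp_{p_i}:\bar\B_1\to W_0$ are uniformly Lipschitz by \eqref{rauch}, so a subsequence converges uniformly to a map $E$.

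Since $E_i^*g_\infty\to\bar g$ in $L^1$, weak lower semicontinuity gives $E^*g_\infty\le\bar g$ almost everywhere. So $E$ is $1$-Lipschitz on the convex ball $(\bar\B_1,\bar g)$. Nor does $E$ decrease distances, because segments between points of $\bar B(p_i,1)$ stay in $\bar B(p_i,2)$, where $g_i\ge g_{\delta_i}$. By invariance of domain and Theorem \ref{thm-CH}, $E$ is a $C^2$ isometry of $\B_1$ onto an open set. In coordinates, the Christoffel symbols of $\bar g$ and $g_\infty$ are therefore related by
\[
\partial_j\partial_kE^l=\bar\Gamma^b_{jk}\,\partial_bE^l-\Gamma^l_{bc}(E)\,\partial_jE^b\,\partial_kE^c .
\]
The right side is bounded, so $dE$ is Lipschitz, and so the right side is $C^\beta$ up to the boundary. Thus $E$ extends to a $C^{2,\beta}$ embedding of a slightly larger ball.

The $C^{1,\beta}$ tensor $E^*g_\infty-\bar g$ vanishes on $\B_1$, so its $C^{1,\alpha}$ norm on $\B_{1+a}$ is $O(a^{\beta-\alpha})$. Take $a$ small and then $i$ large, so that $E_i(\bar\B_1)\subset E(\B_{1+a})$. Then $f=\Psi_i\circ E$ has the three properties in Remark \ref{rem-meaning}, a contradiction.
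\end{proof}

\begin{proof}[Proof of (M2)]
By (M1) and Lemma \ref{lem-integral}, $\int_{\B_1}|g-g_\delta|^3\le C\e^{\frac1{3(n+2)}}$. Apply Lemma \ref{lem-compact}.
\end{proof}

\section{1st eigenvalue pinching confines $M$ to a thin shell}\label{sec:4}

We now prove Theorem \ref{thm-shell}, beginning with its integral form.

\begin{lem}\label{lem-L2}
If \eqref{pinch} holds with $\e$ small, then $\int_M(r-1)^2\le C\e$.
\end{lem}

\begin{proof}
Write $s=s_\delta(r)$, $c=c_\delta(r)$, $h=\sqrt{\delta+\Lambda^2}=1/s_\delta(1)$, and
\[
w=\Lambda s-c=h\,s_\delta(r-1).
\]
Inequality \eqref{mink} reads $\Delta_M\Phi(r)\ge-nw$. Integrating it against $1$, and against $c=1-\delta\Phi(r)>0$, we obtain
\begin{equation}\label{two}
\int_Mw\ge0,\qquad -\delta\int_Ms^2|\nabla^Mr|^2\le n\int_Mcw .
\end{equation}

The smooth map $F=s\,\theta:M\to T_{p_0}N$ has mean zero by \eqref{center}. For a unit vector $e$ tangent to $M$, \eqref{rauch} gives
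\[
|dF(e)|^2=c^2dr(e)^2+s^2|d\theta(e)|^2=g_\delta(e,e)-\delta s^2dr(e)^2\le1-\delta s^2dr(e)^2 .
\]
Use the components of $F$ as test functions. By \eqref{two} and the identity $1+cw=\delta s^2+\Lambda sc=h^2s^2-\Lambda sw$,
\[
\lambda_1\int_Ms^2\le\int_M\big(n-\delta s^2|\nabla^Mr|^2\big)\le n\int_M(1+cw)=nh^2\int_Ms^2-n\Lambda\int_Msw .
\]
By \eqref{pinch}, $\lambda_1\ge(1-\e)nh^2$. Hence $\Lambda\int_Msw\le\e h^2\int_Ms^2$.

As functions of $r\in[0,2R]$, both $s-s_\delta(1)$ and $w$ vanish at $r=1$, and by \eqref{bounds} both have derivative at least $C^{-1}$. Since $\int_Mw\ge0$, it follows that
\[
C^{-1}\int_M(r-1)^2\le\int_M\big(s-s_\delta(1)\big)w\le\int_Msw\le C\e\int_M\big(1+(r-1)^2\big).
\]
For small $\e$ the term with $(r-1)^2$ on the right is absorbed on the left. Finally, $|M|\le C$.
\end{proof}

The second ingredient is the classical monotonicity formula (cf.\ \cite{Allard}). Volumes are measured on the abstract manifold $M$.

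\begin{lem}\label{lem-area}
For $x\in M$ and $0<t\le1$, the volume $V(t)$ of $\{z\in M:d_x(z)<t\}$ is at least $C^{-1}t^n$.
\end{lem}

\begin{proof}
For almost every $t\le1$, \eqref{local}, the divergence theorem and the coarea formula give
\[
(n-Ct)V(t)\le\int_{\{d_x<t\}}\Delta_M\tfrac12d_x^2=t\int_{\{d_x=t\}}|\nabla^Md_x|\le tV'(t).
\]
As $V$ is nondecreasing, so is $e^{Ct}t^{-n}V(t)$. Its limit at $t=0$ is at least the volume of the unit ball of $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shell}]
Let $x\in M$ and $t=\min\{1,\frac12|r(x)-1|\}$. Then $|r-1|\ge t$ where $d_x<t$. The two lemmas give $t^{n+2}\le C\int_M(r-1)^2\le C\e$. For small $\e$ this forces $t<1$, so $|r(x)-1|=2t\le C\e^{1/(n+2)}$.
\end{proof}

\section{An example with no pointwise estimate}\label{sec:5}

This section is not used in the proof. It explains the form of Lemma \ref{lem-integral} and of Remark \ref{rem-meaning}.

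Let $k(t)$ be smooth, with $k=0$ for $t\le\frac14$, $0\le k''\le1$ and $k(1)>0$. Then $k'(1)>k(1)$. Let $b_j(\vartheta)\in[0,1]$ be smooth and $\pi$-periodic, with $b_j(0)=1$ and $\int_0^{2\pi}b_j\to0$. On $\R^2\times\R^{n-1}$, with polar coordinates $(t,\vartheta)$ in the first factor, put
\[
g_j=dt^2+\big(t+k(t)b_j(\vartheta)\big)^2d\vartheta^2+|dz|^2 .
\]
These are Cartan--Hadamard metrics with $-4\le K\le0$. In normal coordinates at the origin $o$, they converge to the flat metric in $L^3_{\rm loc}$. By the proof of Lemma \ref{lem-compact}, they converge to it in $C^{1,\alpha}$ in suitable charts on $B(o,3)$. Averaging over the isometry $v\mapsto-v$ makes these charts odd. Their unit coordinate spheres then have center of mass $o$, and satisfy the hypotheses of the Main Theorem with $\delta=0$, $\e\to0$ and $R_0\to1$.

However, at the point $t=R_0$, $\vartheta=0$, $z=0$ of $S(o,R_0)$,
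\[
\Delta r\longrightarrow n-1+\frac{1+k'(1)}{1+k(1)}>n .
\]
So the mean curvature of $S(p_0,R_0)$ need not approach its model value uniformly, although this is asserted in Step 2 of the proof of (M2) in \cite{HX}. For the same reason, the map $f$ in Remark \ref{rem-meaning} cannot be required to send the model sphere exactly onto $S(p_0,R_0)$.

\section{Appendix}

\subsection{Proof of \eqref{inj}}
For $\delta\le0$ this is the Cartan--Hadamard theorem. Let $\delta>0$, and note that $d_p^2$ is smooth and strictly convex on $B(p,4R)$. If \eqref{inj} fails, Klingenberg's lemma gives a geodesic loop of length less than $8R\le\pi/\sqrt\delta$, lying in a closed ball $D$ about $p$ of radius less than $4R$.

Take a shortest nonconstant geodesic loop in $D$. By strict convexity of $d_p^2$, it has a corner at its base point. It has no conjugate points, so it deforms smoothly with the base point. Slide the base point along the loop. The new loops lie in $D$ by convexity, and they are shorter by the first variation formula. This is a contradiction. \qed

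\subsection{Return to the original manifold}
Let $\Pi=\exp_p$ be the projection to the original manifold, and let $\eta>0$ be small with $d_H(M,S)\le\eta$. Since $\Pi$ is a local isometry, it does not increase distances. So (M1) holds there for the geodesic sphere $\Pi(S)=\exp_{\Pi p_0}(\partial\B_1)$, and $\Pi\circ f$ pulls back the same metric as $f$ does.

Prolonging the segment from $p$ to $p_0$ by length $1$, we reach a point of $S$. Hence $d(p,p_0)+1<R+\eta$, and $B(p_0,1-\eta)$ lies in $B(p,R)$, where $\Pi$ is injective. Thus $\inj(\Pi p_0)\ge1-\eta$, and the lifting matters only in a collar of width $\eta$.

If the sphere in (M1) is read as the level set $S'=\{d(\Pi p_0,\cdot)=1\}\subset\Pi(S)$, the estimate stated in \cite{HX} still follows. To see this, let $y\in S$ and $Q=\Pi^{-1}(\Pi p_0)\cap B(y,\frac32)$. Near $y$ we have $d(\Pi p_0,\Pi(\cdot))=d(Q,\cdot)$, and distinct points of $Q$ are at least $2-2\eta$ apart. Of any three segments leaving $y$, two make an angle at most $2\pi/3$. So, by Rauch's theorem, $B(y,1+C^{-1})$ contains at most one point $q\in Q$ besides $p_0$, and $d_q(y)\ge1-2\eta$.

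Leave $y$ along a geodesic on which $d_{p_0}$, and $d_q$ if $q$ exists, have nonnegative initial derivative. Their squares are uniformly convex near $y$, so both exceed $1$ after time $C\sqrt\eta$. Hence $d(\Pi y,S')\le C\sqrt\eta$, and
\[
d_H(\Pi(M),S')\le C\e^{\frac1{2(n+2)}}\le C\e^{\frac1{2(2n+1)}}.
\]

\end{document}
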